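\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}

\title{Embedded discs in acyclic fake surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every acyclic fake surface has a 2--cell whose attaching map is injective. This proves the embedded disc conjecture of Fagan, Qiu and Wang. As an application, every triangulation of an integral homology 3--sphere has an edge that occurs at most once in each tetrahedron.
\end{abstract}

\noindent\textbf{AMS Classification}\quad 57K20, 57Q15\\
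\textbf{Keywords}\quad fake surface, special polyhedron, embedded disc, triangulation

\section{Introduction}

Little is known about the combinatorial features that a contractible 2--complex is forced to have. A natural setting for this question is the class of \emph{fake surfaces}, the compact polyhedra with the local structure of a soap film. Every finite, connected 2--complex can be deformed to a fake surface through complexes of dimension at most three. Contractible fake surfaces therefore play a central role in work on the Zeeman and Andrews--Curtis conjectures (see \cite[Chapter 1]{Mat}).

The study of acyclic fake surfaces was begun by Ikeda~\cite{Ike}. Fagan, Qiu and Wang~\cite{FQW} continued it by computer, and conjectured that every contractible fake surface has an \emph{embedded disc}, that is, a 2--cell whose attaching map is injective. They verified this for cellular fake surfaces with at most five vertices; see also \cite{FQW2} for their inductive approach to the stable Andrews--Curtis conjecture. We are not aware of a proof in any larger range.

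This paper proves the conjecture. In Section~\ref{sec:discs}, we take two simple closed curves from the boundary of each non-embedded disc and count them. This shows that a fake surface with connected singular graph and $n$ vertices has at most $n+1$ non-embedded discs. An acyclic cellular fake surface has exactly $n+1$ discs, so the conjecture concerns the case of equality. In Section~\ref{sec:squares}, we turn a self-intersection of each disc into a cohomology class of the singular graph. These classes are shown to be linearly independent in Section~\ref{sec:relations}. A maximum principle then shows that the boundaries of the discs cannot generate the integral homology of the graph. The precise statement is Theorem~\ref{thm:system} in Section~\ref{sec:main}, and it implies:

\begin{thm}\label{thm:main}
Every acyclic fake surface has an embedded disc. In particular, so does every contractible fake surface.
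\end{thm}

Here, \emph{acyclic} refers to integer coefficients. The fake surface is not assumed to be cellular, nor to embed in a 3--manifold. For spines of 3--manifolds, duality gives the following statement, in which triangulations may be singular.

\begin{cor}\label{cor:tri}
Every triangulation of an integral homology 3--sphere has an edge that occurs at most once among the six edges of each tetrahedron.
\end{cor}

Theorem~\ref{thm:main} is sharp in several respects (Proposition~\ref{pro:examples}). It fails if the integers are replaced by any field. A contractible fake surface may have just one embedded disc, and this disc may have any number of sides. In particular, one cannot expect to find the embedded discs with few sides that the usual simplifying moves require, and we draw no conclusion about the Andrews--Curtis conjecture.

The cohomology classes that we place at vertices are dual to \emph{twisted squares} in tetrahedra. Luo and Tillmann~\cite{LT}, who trace these squares to Thurston, use them to build closed surfaces from the edge identifications in a triangulation. Part (2) of Lemma~\ref{lem:divisible} is a cohomological version of that construction for a single square. The estimates in Sections~\ref{sec:relations} and~\ref{sec:main} adapt the classical arguments for diagonally dominant matrices (see \cite{Tau}).

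\section{Discs in fake surfaces}\label{sec:discs}

We first translate the problem into one about closed walks in a graph. We then give examples, and bound the number of non-embedded discs.

\subsection{Fake surfaces and disc systems}

A \emph{fake surface} is a compact polyhedron in which the link of each point is a circle, a circle with a diameter, or the complete graph $K_4.$ Points of the third kind are \emph{vertices}. Points of the second and third kinds form the \emph{singular graph}, each component of which is a circle or a 4--valent graph. The components of the complement of the singular graph are the \emph{regions}. A region homeomorphic with the plane is a \emph{disc}, and it is \emph{embedded} if its attaching map is injective. A fake surface is \emph{cellular}, or a \emph{special polyhedron}, if all regions are discs and each component of the singular graph contains a vertex.

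Throughout, $\Gamma$ is a connected 4--valent graph with $n\ge 1$ vertices; loops and multiple edges are allowed. Thus $\chi(\Gamma)=-n$ and $b_1(\Gamma)=n+1.$ A \emph{corner} is an unordered pair of distinct half-edges at a vertex. A \emph{closed walk} is a non-empty cyclic sequence of oriented edges, each starting where the previous one ends. Between consecutive edges, it makes a \emph{pass} through a vertex. The pass \emph{uses} the corner formed by the half-edges along which it arrives and leaves, provided that these are distinct. A \emph{circuit} is a closed walk that traces out a simple closed curve. We will use the fact that in a graph with all degrees even, every edge lies on a circuit.

\begin{defn}[disc system]
A \emph{disc system} on $\Gamma$ is a set $\F$ of closed walks, called \emph{discs}, such that every pass uses a corner and no corner is used by two passes. A disc is \emph{embedded} if it is a circuit, or equivalently, if it passes through no vertex twice. The system is \emph{unimodular} if its discs form a basis of $H_1(\Gamma;\Z).$
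\end{defn}

A half-edge belongs to three corners, so the discs of a system traverse each edge at most three times in total. If $\Gamma$ is a component of the singular graph of a fake surface, then the corners at a vertex are the six edges of its link. Hence the discs attached to $\Gamma,$ oriented arbitrarily, form a disc system. Conversely, a disc system that uses all corners defines a special polyhedron.

\subsection{Polyhedra with few embedded discs}

The following examples are not needed for the proof of Theorem~\ref{thm:main}. The tails in their construction are modelled on the layered solid tori of Jaco and Rubinstein~\cite{JR}.

\begin{pro}\label{pro:examples}
Let $N\ge 4$ and $k\ge 1.$
\begin{enumerate}
\item There is a special polyhedron with Euler characteristic $1,$ fundamental group $\Z/N$ and no embedded disc.
\item There is a contractible special polyhedron with exactly one embedded disc, and this disc has $k$ sides.
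\end{enumerate}
\end{pro}

\begin{proof}
For $q\ge 2,$ we construct a \emph{tail} $T_q.$ It consists of a graph with $q-1$ vertices of degree four and two free ends, $q-2$ non-embedded discs, and three arcs $a,b,c$ from the first free end to the second. The discs and arcs together use each corner once, and each of $b$ and $c$ passes through some vertex twice. The union of the graph and the discs has infinite cyclic fundamental group $\langle t\rangle,$ with $ba^{-1}=t^{-1}$ and $ca^{-1}=t^q.$

The tail $T_2$ has one vertex and a loop $t.$ The arc $a$ avoids the loop, and $b$ and $c$ follow $t^{-1}$ and $t^2$ respectively. Given $T_q,$ take a new vertex with half-edges $1,2,3,4,$ and join the free ends to $1$ and $2.$ Close $b$ to a disc using the corner $\{1,2\}.$ The fundamental group is again $\langle t\rangle,$ and $a$ and $c$ now represent $t$ and $t^{q+1}.$ The three arcs of $T_{q+1}$ run from $3$ to $4$: directly, via $a^{-1},$ and via $c.$

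For (1), join the two free ends of $T_q$ to each other, and add the discs $b$ and $ac.$ This gives $q-1$ vertices, $q$ non-embedded discs and the group $\Z/(q+2).$

For (2), change the last step in the construction of $T_{q+1}.$ Keep the direct arc, but let the second arc run from $3$ via $a$ back to $3,$ and the third from $4$ via $c$ back to $4.$ Call the result the \emph{bead} $B_{q+1}.$ Its two returning arcs represent $t$ and $t^{q+1}.$ Let $B_2$ be a single vertex with a loop $t,$ a direct arc, and returning arcs $t$ and $t^2.$

Now put $q=2^{k-1}+1,$ and join one copy of $B_q$ and $k-1$ copies of $B_2$ in a cycle. The direct arcs form an embedded disc with $k$ sides. At each connecting edge, two returning arcs combine to a non-embedded disc. For $k\ge 2,$ we can orient the beads and arcs so that the fundamental group is
\[
\langle\, t_1,\dots,t_k \mid t_1=t_2,\ \ t_i^2=t_{i+1}\ (1<i<k),\ \ t_k^2=t_1^q\,\rangle .
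\]
For $k=1,$ we obtain $\langle t_1\mid t_1=t_1^2\rangle.$ These groups are trivial. There are $q+k-2$ vertices and $q+k-1$ discs, so the polyhedron has Euler characteristic $1$ and is contractible.
\end{proof}

\subsection{Pairs of ears}

A \emph{run} of a disc is a non-empty string of consecutive terms in its cyclic sequence of edges. A run is \emph{closed} if it starts and ends at the same vertex. It is an \emph{ear} if, in addition, it closes up to a circuit. All passes of this circuit are passes of the disc, except possibly the one that closes it up. Since discs do not backtrack, a shortest closed run inside a given closed run is an ear.

\begin{defn}[pair of ears]
A \emph{pair of ears} of a disc consists of two ears that do not overlap as runs, and that are not two consecutive traversals of one loop.
\end{defn}

\begin{lem}\label{lem:ears}
Every non-embedded disc $x$ has a pair of ears. If $x$ traverses an edge $e$ in both directions, then the pair can be chosen to omit two traversals of $e.$
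\end{lem}

\begin{proof}
If $x$ traverses $e$ in both directions, then $x=eAe^{-1}B$ for closed runs $A$ and $B.$ Take an ear in each. This proves the second statement.

Next suppose that $x$ contains a run $\ell\ell,$ where $\ell$ is a loop. No corner is used twice, so $x$ is not a power of $\ell.$ A maximal run that avoids this loop is closed. Take an ear in it, together with one traversal of $\ell.$

In all other cases, two passes through the same vertex divide $x$ into two closed runs, and we take an ear in each.
\end{proof}

\subsection{Counting non-embedded discs}

\begin{pro}\label{pro:count}
Let $\Lambda$ be a subgraph of $\Gamma,$ and let $Y$ be a set of non-embedded discs of a disc system, all lying in $\Lambda.$ Choose a pair of ears for each disc in $Y.$ Then
\[
|Y|\le b_1(\Lambda).
\]
The inequality is strict if some edge on a circuit of $\Lambda$ belongs to at most one of the chosen ears.
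\end{pro}

\begin{proof}
Divide the $2|Y|$ ears into classes, using the equivalence relation generated by having an edge in common. Consider a class of $N$ ears whose union has first Betti number $r.$ We will show that $N\le 2r,$ and that $N\le 2r-1$ if some edge belongs to exactly one ear of the class.

This suffices. The unions of distinct classes have no common edges, so their Betti numbers add up to at most $b_1(\Lambda).$ This gives the inequality, and shows that it is strict if an edge belongs to exactly one ear. If an edge on a circuit of $\Lambda$ belongs to no ear, then we apply the inequality after deleting this edge from $\Lambda.$

\emph{Case 1: Some edge belongs to exactly $j$ ears of the class, where $j\in\{1,2\}.$}
Discard these $j$ ears. As long as ears of the class remain, one of them shares an edge with a discarded ear. At most two remaining ears contain this edge, and we discard them. Each step, including the first, removes an edge on a circuit from the union of the remaining ears, and so lowers its first Betti number. There are therefore at most $r$ steps, and $N\le j+2(r-1).$

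\emph{Case 2: Every edge of the union belongs to three ears.}
Define the \emph{link} of a vertex of the union as follows. Its nodes are the half-edges of the union at this vertex, and each ear through the vertex contributes an arc joining two distinct nodes. The link is 3--valent and has at most four nodes. So it is either connected with four nodes, or each of its components consists of two nodes and three parallel arcs.

Pull each vertex with disconnected link apart into two vertices, one for each component, and then forget all vertices of degree two. The ears remain circuits. The resulting graph $\Lambda'$ is connected, and $b_1(\Lambda')\le r.$ It is either a circle or 4--valent.

Suppose that $\Lambda'$ is a circle. Then the class consists of three ears tracing out the same circuit of $\Gamma,$ say of length $k.$ They contain $3(k-1)$ distinct passes of discs, each using one of the $k$ corners of this circuit. Hence $k=1,$ and the ears are the three traversals of a loop. All corners that contain a half-edge of this loop are then used, including the corner formed by its two half-edges. The disc using that corner belongs to $Y,$ so it is not the loop itself. It therefore traverses the loop twice consecutively, and these two traversals are its chosen ears. This is not allowed in a pair of ears.

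So $\Lambda'$ is 4--valent, with $m$ vertices say, and all its links are connected. An ear that contains a loop of $\Lambda'$ is equal to this loop. The ears on such a loop would form a class of their own, so $\Lambda'$ has no loops, and $m\ge 2.$

We now bound the dimension of the space of linear relations between the ears in $H_1(\Lambda';\Q).$ The coefficients of a relation define a 1--cycle in each link. Order the vertices $v_1,\dots,v_m$ so that each vertex other than $v_1$ is adjacent to an earlier one. The link of $v_1$ has first Betti number three. Suppose that a relation has coefficient zero on all ears through $v_1,\dots,v_{i-1}.$ Then its 1--cycle at $v_i$ vanishes on the three arcs at some node. The other three arcs lie on three nodes and are not all parallel, so they carry a 1--dimensional space of cycles. Moreover, every ear through $v_m$ also meets an earlier vertex. The space of relations thus has dimension at most $3+(m-2),$ and
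\[
N\le b_1(\Lambda')+m+1=2\,b_1(\Lambda')\le 2r. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:count}
Taking $\Lambda=\Gamma$ shows that a disc system has at most $n+1$ non-embedded discs. So a connected special polyhedron $P$ has at least $\chi(P)-1$ embedded discs. The last step of the proof is akin to bounding the total number of discs of a special spine by its number of vertices, a problem that has been studied by Shnurnikov.
\end{rem}

\section{Edges and squares in exceptional systems}\label{sec:squares}

We call a disc system \emph{exceptional} if it is unimodular and has no embedded disc. Our aim is to show that there are no such systems. In this section, we attach a cohomology class to each disc of an exceptional system.

\subsection{Edge classes and squares}

We identify $H^1(\Gamma;\Z)$ with $\operatorname{Hom}(H_1(\Gamma;\Z),\Z).$ For a half-edge $h,$ the \emph{edge class} $\delta_h$ counts how often a closed walk leaves the vertex of $h$ along $h,$ minus how often it arrives along $h.$ If $1,2,3,4$ are the half-edges at a vertex $v,$ then $\delta_1+\delta_2+\delta_3+\delta_4=0.$

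A partition of these half-edges into two pairs, say $\{1,2\}$ and $\{3,4\},$ determines the class $\pm(\delta_1+\delta_2),$ which we call a \emph{square} at $v.$ It counts, with signs, the passes through the four corners that join one pair to the other. We say that these corners \emph{cross} the square. In the tetrahedron dual to $v,$ they correspond to the four sides of a twisted square in the sense of \cite{LT}.

To \emph{cut} $\Gamma$ along $\delta_h,$ sever the edge containing $h$ at an interior point. To cut along a square, replace $v$ by two vertices of degree two, one for each pair. Either operation increases the Euler characteristic by one. The class vanishes on closed walks in the cut graph. It takes the value $\pm1$ on the closed walk in $\Gamma$ given by any path in the cut graph between the two new points.

\begin{lem}\label{lem:divisible}
Suppose that $\F$ is unimodular.
\begin{enumerate}
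\item The values of an edge class on the discs have no common prime factor.
\item If a square is even on all discs, then cutting along it disconnects $\Gamma,$ and the square is zero.
\end{enumerate}
\end{lem}

\begin{proof}
If the cut graph is connected, then the class takes the value $1$ on some integral combination of discs. For an edge class, the cut graph is always connected, since every edge lies on a circuit. If cutting along a square disconnects $\Gamma,$ then each closed walk crosses the square equally often in the two directions.
\end{proof}

\subsection{The class of a disc}

\begin{lem}\label{lem:class}
Suppose that $\F$ is exceptional, and let $x\in\F.$ There is a class $S_x$ that takes the value $2$ on $x,$ the values $\pm1$ on one or two other discs, and the value $0$ on all remaining discs. It can be chosen as follows.
\begin{enumerate}
\item If $x$ traverses some edge more than once, then $S_x$ is an edge class, and it is non-zero on just one other disc.
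\item Otherwise, $S_x$ is a square at a vertex $v(x).$ The disc $x$ passes through $v(x)$ exactly twice, using two disjoint corners that cross $S_x.$
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $x$ traverses an edge $e$ in both directions. By Lemma~\ref{lem:ears}, we can choose pairs of ears for all discs so that $e$ belongs to at most one ear. Proposition~\ref{pro:count} gives $|\F|<b_1(\Gamma),$ contradicting unimodularity.

So if $x$ traverses $e$ more than once, then a suitably signed edge class of $e$ takes the value $2$ or $3$ on $x.$ There are at most three traversals of $e$ in total. By Lemma~\ref{lem:divisible}(1), the value is $2,$ and one other disc traverses $e$ once. This gives (1).

Now suppose that $x$ traverses no edge twice, and choose a vertex $v(x)$ through which it passes more than once. These passes use disjoint corners, so there are exactly two of them. Let $S_x$ be the sum of the edge classes of the two half-edges along which $x$ leaves $v(x).$ This is a square, and $S_x(x)=2.$ Two of its crossing corners are not used by $x.$ If both were unused, or both were used by the same disc, then $S_x$ would be non-zero and even on all discs. This is impossible by Lemma~\ref{lem:divisible}(2), which gives (2).
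\end{proof}

Given an exceptional system, we fix a choice of $S_x$ for each disc $x.$ The discs on which $S_x$ takes the values $\pm1$ are the \emph{successors} of $x.$ Note that a disc with two successors falls under case (2), and that both successors pass through $v(x).$

\subsection{Twins}

Distinct discs $x$ and $x'$ are \emph{twins} if both fall under case (2) and $v(x)=v(x').$ We always label the half-edges at this vertex so that $x$ uses the corners $\{1,3\}$ and $\{2,4\},$ and $x'$ uses $\{1,4\}$ and $\{2,3\}.$

\begin{lem}\label{lem:twins}
Suppose that $x$ and $x'$ are twins in an exceptional system, and let $v=v(x).$
\begin{enumerate}
\item The graph $\Gamma$ is the union of two subgraphs that meet only in $v.$ One contains the half-edges $1,2,$ and the other contains $3,4.$ We call them the \emph{sides} at $v.$
\item Every other disc lies in one side and passes through $v$ at most once. In particular, a disc has at most one twin.
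\item We have $S_x=\pm(\delta_1-\delta_3)$ and $S_{x'}=\pm(\delta_1+\delta_3).$ The successors of either twin are the discs that use the corners $\{1,2\}$ and $\{3,4\}.$
\end{enumerate}
\end{lem}

\begin{proof}
Of the corners crossing the square $\delta_1+\delta_2,$ two are used by $x$ and two by $x'.$ So this square is even on all discs. Lemma~\ref{lem:divisible} gives (1), as well as $\delta_2=-\delta_1$ and $\delta_4=-\delta_3.$ Any other disc can use only the corners $\{1,2\}$ and $\{3,4\}$ at $v,$ so it cannot change sides. This gives (2). The square $S_x$ is non-zero and is crossed by $\{1,3\},$ so it equals $\pm(\delta_1+\delta_4).$ In the same way, $S_{x'}=\pm(\delta_1+\delta_3).$ Each of these squares is even on the other twin, and (3) follows.
\end{proof}

\section{Linear relations between the classes of discs}\label{sec:relations}

A relation between the classes $S_x$ would give a family of squares that separates $\Gamma.$ We rule this out by counting the discs in the two parts.

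\begin{pro}\label{pro:independent}
If $\F$ is exceptional, then the classes $S_x,$ $x\in\F,$ form a basis of $H^1(\Gamma;\Q).$
\end{pro}

\begin{proof}
There are $n+1$ classes, so it suffices to prove independence. Suppose that $\sum_{x\in X}c_xS_x=0,$ where all $c_x$ are non-zero and the non-empty set $X$ is minimal. Evaluating on $y\in X$ gives
\begin{equation}\label{eq:dominance}
2|c_y|=\Bigl|\sum_{x\in X\setminus\{y\}}c_xS_x(y)\Bigr|\le\sum_{x\in X\setminus\{y\}}|c_x|\,|S_x(y)|.
\end{equation}
Sum over all $y\in X.$ Each disc has at most two successors, so the right-hand sides add up to at most $2\sum|c_x|.$ Hence equality holds throughout. This has two consequences: each $x\in X$ has two successors, both in $X,$ and for each $y\in X$ the non-zero terms $c_xS_x(y)$ in \eqref{eq:dominance} have the same sign.

Suppose that $X$ contains twins $x$ and $x',$ with successors $a$ and $b.$ Lemma~\ref{lem:twins}(3) gives
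\[
S_x(a)S_{x'}(a)=-S_x(b)S_{x'}(b).
\]
So the terms of $x$ and $x'$ have opposite signs for $y=a$ or for $y=b,$ a contradiction. The classes $S_x,$ $x\in X,$ are therefore squares at pairwise distinct vertices.

Cut $\Gamma$ along all of these squares. For $x\in X,$ the two halves of $v(x)$ lie in different components. Otherwise, a path between them would give a closed walk on which only the term $c_xS_x$ of the relation is non-zero. Let $U$ be any component, and let $X'$ be the non-empty set of those $x\in X$ for which $U$ contains a half of $v(x).$ A closed walk in $\Gamma$ enters $U$ as often as it leaves, so there is a relation $\sum_{x\in X'}\pm S_x=0.$ By minimality, $X'=X.$ It follows that there are exactly two components, $U$ and $U'.$ Each contains one half of every cut vertex, and so can be regarded as a subgraph of $\Gamma.$ The cut graph has Euler characteristic $|X|-n,$ whence
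\[
b_1(U)+b_1(U')=n+2-|X|.
\]

For $x\in X,$ the four corners crossing $S_x$ are used by $x$ and its successors, which all belong to $X.$ So each disc outside $X$ lies in $U$ or in $U'.$ A half-edge at $v(x)$ belongs to two crossing corners, so its edge is traversed at most once by the discs outside $X.$ Both $U$ and $U'$ contain such an edge, and in both all degrees are even. The strict inequality of Proposition~\ref{pro:count} thus applies to both, and gives
\[
n+1-|X|\le (b_1(U)-1)+(b_1(U')-1)=n-|X|.
\]
This is a contradiction.
\end{proof}

A \emph{block} is either a pair of twins or a single disc without a twin. By Lemma~\ref{lem:twins}(2), the blocks partition $\F.$

\begin{cor}\label{cor:dual}
Let $G$ be a block of an exceptional system. There is a class $\gamma\in H_1(\Gamma;\Z)$ such that $S_x(\gamma)=\pm1$ for all $x\in G,$ and $S_x(\gamma)=0$ for all $x\notin G.$
\end{cor}

\begin{proof}
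We list $n+1$ cuts: one along $S_x$ for each disc $x$ without a twin, and two along $\delta_1$ and $\delta_3$ for each pair of twins. Edges are severed at pairwise distinct points. Perform all of these cuts, except for one that belongs to $G$; if $G$ is a pair of twins, omit the cut along $\delta_1.$ The resulting graph has Euler characteristic zero, so it contains a circuit. Let $\gamma$ be the image of this circuit in $\Gamma.$ It traverses each edge at most once, and is therefore non-zero in homology.

By construction and Lemma~\ref{lem:twins}(3), we have $S_x(\gamma)=0$ for $x\notin G.$ Proposition~\ref{pro:independent} then shows that $S_x(\gamma)\ne0$ for some $x\in G.$ If $G$ is a pair of twins, then both classes take the value $\pm\delta_1(\gamma),$ which must be $\pm1.$ If $G=\{x\}$ and $S_x$ is an edge class, then again $|S_x(\gamma)|\le 1.$ If $G=\{x\}$ and $S_x$ is a square, then $v(x)$ has not been cut. So $\gamma$ passes through it at most once, and $|S_x(\gamma)|\le1.$
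\end{proof}

\section{Embedded discs in unimodular systems}\label{sec:main}

We can now prove the combinatorial form of the main result.

\begin{thm}\label{thm:system}
Every unimodular disc system on a connected 4--valent graph has an embedded disc.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:system}]
Let $P$ be an acyclic fake surface. It is connected and is not a closed surface. So every region is the interior of a compact surface with non-empty boundary, and regions other than discs have Euler characteristic at most zero. Now $1=\chi(P)$ is the sum of the Euler characteristics of the regions, minus the number of vertices. Hence $P$ has more discs than vertices. Some component $\Sigma$ of the singular graph, with $k\ge0$ vertices say, therefore has at least $k+1=b_1(\Sigma)$ discs attached to it.

For every prime $p,$ we have $H_2(P;\Z/p)=0.$ Since $P$ is 2--dimensional, the boundaries of these discs are linearly independent in $H_1(\Sigma;\Z/p).$ So there are exactly $k+1$ of them, and they form a basis of $H_1(\Sigma;\Z).$ If $k\ge1,$ then Theorem~\ref{thm:system} applies. If $k=0,$ then $\Sigma$ is a circle and the attaching map of the disc is a covering of degree $\pm1,$ which is injective.
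\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tri}]
The 2--skeleton $P$ of the dual cell decomposition is a special polyhedron. A disc of $P$ is embedded if and only if the dual edge occurs at most once in each tetrahedron. Moreover, $\chi(P)$ is the number of vertices of the triangulation. If this number is at least two, use Remark~\ref{rem:count}. Otherwise, $P$ is a spine of the once-punctured homology sphere, so it is acyclic and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Suppose that $\F$ is an exceptional system.

\emph{Outline:} Unimodularity allows us to write the classes of Corollary~\ref{cor:dual} as integral combinations of discs. From the discs with the largest coefficients we obtain a configuration that we call a trap. We then show that no trap can have minimal size.

\emph{Signed sets and traps:} A \emph{signed set} is a non-empty subset $Z\subseteq\F$ with a sign $\varepsilon_z=\pm1$ for each member. Subsets inherit these signs. A disc $z\in Z$ is \emph{balanced} in $Z$ if
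\begin{enumerate}
\item it has two successors $a$ and $b,$ and both belong to $Z$;
\item $S_z(\varepsilon_zz+\varepsilon_aa+\varepsilon_bb)=0$; and
\item it has no twin in $Z.$
\end{enumerate}
A \emph{trap} is a signed set with at least two members and a distinguished member, the \emph{exit}, such that all members other than the exit are balanced.

\medskip
\emph{Claim 1: No signed set has all of its members balanced.}

If $Z$ were such a set, then the classes $S_z,$ $z\in Z,$ would vanish on every disc outside $Z,$ and also on $\sum_{z\in Z}\varepsilon_zz.$ They would lie in a subspace of dimension $|Z|-1,$ contradicting Proposition~\ref{pro:independent}.

\medskip
\emph{Claim 2: Let $G$ be a block, and let $\gamma=\sum w_zz,$ with $w_z\in\Z,$ be the class given by Corollary~\ref{cor:dual}. Put $m=\max|w_z|,$ and let $Z$ consist of the discs with $|w_z|=m,$ with the signs of their coefficients. Then $Z\cap G$ and $Z\setminus G$ are non-empty, and all members of $Z\setminus G$ are balanced in $Z.$}

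Let $z\in Z\setminus G.$ In the equation $S_z(\gamma)=0,$ the term $2w_z$ is cancelled by at most two terms, each of absolute value at most $m.$ This forces conditions (1) and (2). Suppose that $z$ has a twin $z'.$ Then $z'\notin G,$ and Lemma~\ref{lem:twins}(3) gives
\[
0=\delta_1(\gamma)=\pm w_z\pm w_{z'}\pm w_a,
\]
where $a$ is the successor using the corner $\{1,2\}.$ As $|w_z|=|w_a|=m,$ we cannot have $|w_{z'}|=m.$ So $z$ is balanced.

By Claim 1, there is a disc $x\in Z\cap G.$ If no successor of $x$ belonged to $Z,$ then integrality would give $|S_x(\gamma)|\ge 2m-2(m-1)=2.$ So some successor of $x$ belongs to $Z.$ It is neither $x$ nor a twin of $x,$ and hence lies in $Z\setminus G.$

\medskip
\emph{Claim 3: Suppose that $z$ is balanced in a signed set $Z$ and has a twin. Let $L$ be a side at $v(z),$ and suppose that all members of $Z$ lying in $L$ are balanced in $Z.$ Then these members, together with $z,$ form a trap with exit $z.$}

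One of the two successors of $z$ lies in $L,$ so the set has at least two members. Let $y\in Z$ lie in $L.$ By Lemma~\ref{lem:twins}(2), the vertex $v(y)$ belongs to $L$ and differs from $v(z).$ The successors of $y$ pass through $v(y),$ so they do not lie in the other side. They belong to $Z,$ so neither is the twin of $z.$ Hence each of them lies in $L$ or equals $z,$ and $y$ remains balanced in the smaller set.

\medskip
\emph{Claim 4: There is a trap.}

If some disc $x$ has no twin, then Claim 2 for $G=\{x\}$ gives a trap with exit $x.$ Otherwise, apply Claim 2 to any pair of twins $G,$ and choose $z\in Z\setminus G.$ The two discs of $G$ share a vertex other than $v(z),$ so they lie in the same side at $v(z).$ Apply Claim 3 to the other side.

\medskip
\emph{Claim 5: There is no trap.}

Suppose that $Z$ is a trap with as few members as possible. Let $x$ be its exit, and choose $y\in Z\setminus\{x\}.$ If $y$ has a twin, then this twin is not $x,$ since $y$ is balanced. So $x$ lies in one side at $v(y).$ Claim 3, applied to the other side, gives a trap contained in $Z\setminus\{x\},$ contradicting minimality. Hence $\{y\}$ is a block.

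Let $\gamma=\sum w_zz$ be the class given by Corollary~\ref{cor:dual} for this block, and put $m=\max|w_z|.$ By Claim 2, we have $|w_y|=m.$ For $z\in Z,$ put $u_z=\varepsilon_zw_z,$ where $\varepsilon_z$ is the sign of $z$ in the trap. Then $u_z\le m,$ and after changing the sign of $\gamma$ if necessary, $u_y=m.$ If $z\in Z\setminus\{x\}$ has successors $a$ and $b,$ then condition (2) gives $S_z(a)=-\varepsilon_z\varepsilon_a$ and $S_z(b)=-\varepsilon_z\varepsilon_b.$ Therefore
\[
S_z(\gamma)=\varepsilon_z(2u_z-u_a-u_b).
\]
For $z\in Z\setminus\{x,y\},$ this says that $u_z$ is the average of the values of $u$ on the successors of $z.$ For $z=y,$ it shows that $u$ takes the value $m$ on one successor and $m-1$ on the other.

Suppose that $u_x\ne m,$ and let $Z'=\{z\in Z\mid u_z=m\}.$ This set contains $y$ and one of its successors, but not $x.$ By the averaging property, it contains both successors of each member other than $y.$ So $Z'$ is a trap with exit $y$ and has fewer members than $Z,$ a contradiction.

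Hence $u_x=m.$ Let $Z''$ be the subset of $Z$ on which $u$ attains its minimum. This minimum is at most $m-1,$ so $Z''$ contains neither $x$ nor $y.$ By the averaging property, all members of $Z''$ are balanced in $Z''.$ This contradicts Claim 1.

\medskip
Claims 4 and 5 are incompatible, so there is no exceptional system.
\end{proof}

\begin{thebibliography}{9}

\bibitem{FQW} L. Fagan, Y. Qiu and Z. Wang, \emph{Classification of cellular fake surfaces}, arXiv preprint, 2024.

\bibitem{FQW2} L. Fagan, Y. Qiu and Z. Wang, \emph{Stable Andrews--Curtis conjecture via fake surfaces and Zeeman conjecture}, arXiv preprint, 2024.

\bibitem{Ike} H. Ikeda, \emph{Acyclic fake surfaces}, Topology \textbf{10} (1971), 9--36.

\bibitem{JR} W. Jaco and J. H. Rubinstein, \emph{Layered-triangulations of 3--manifolds}, arXiv:math/0603601.

\bibitem{LT} F. Luo and S. Tillmann, \emph{A new combinatorial class of 3--manifold triangulations}, arXiv:1312.5087.

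\bibitem{Mat} S. Matveev, \emph{Algorithmic topology and classification of 3--manifolds}, second edition, Springer, Berlin, 2007.

\bibitem{Tau} O. Taussky, \emph{A recurring theorem on determinants}, Amer. Math. Monthly \textbf{56} (1949), 672--676.

\end{thebibliography}

\end{document}
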